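\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{ithm}{Theorem}
\newtheorem{icor}[ithm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Fb}{\overline{\mathbb{F}}_p}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Ha}{\mathrm{Ha}}
\newcommand{\Sen}{\mathrm{Sen}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\Nm}{\mathrm{Nm}}
\newcommand{\nil}{\mathrm{nil}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\leH}{\le_{\mathrm{Ha}}}
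\newcommand{\geH}{\ge_{\mathrm{Ha}}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\bg}{\mathbf{g}}

\begin{document}
\title[Minimal weights of Hilbert modular Galois representations]{The minimal weight of a mod $p$ Hilbert modular Galois representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a totally real field, unramified at an odd prime $p$. We show that every two-dimensional mod $p$ representation of a decomposition group above $p$ has a least crystalline weight, given by a formula extending that of Serre and Edixhoven. For $p\ge 7$, we prove that it bounds from below the weight of every mod $p$ Hilbert modular eigenform giving rise to a fixed irreducible Galois representation. Under the Taylor--Wiles hypothesis the bound is attained, and for $p\ge5$ we obtain a local description of the set of all weights of such eigenforms, with no restriction on size, regularity or parity. This identifies the minimal weight conjectured by Diamond and Sasaki.
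\end{abstract}
\maketitle

\section{Introduction}

\subsection{Geometric Serre weights}
Serre's Conjecture \cite{Se} comes with a recipe for the least weight in which a mod $p$ representation of $G_\Q$ should arise. Edixhoven \cite{Ed} adapted the recipe to geometrically defined mod $p$ modular forms, which allow weight one, and proved it correct for modular representations and odd $p$. Our purpose is to prove the corresponding theorem for Hilbert modular forms.

Let $F\neq\Q$ be a totally real field, $p$ an odd prime unramified in $F$, and $\Sigma=\coprod_{v|p}\Sigma_v$ the set of embeddings $F\to\overline{\Q}_p$. We write $\tau+1$ for $\mathrm{Fr}\circ\tau$. Diamond and Sasaki \cite{DS1} attach a representation
$$\rho:G_F\to\GL_2(\Fb)$$
to every mod $p$ Hilbert modular eigenform of level prime to $p$ and weight $(k,l)\in\Z^\Sigma\times\Z^\Sigma$, and call such a $\rho$ \emph{geometrically modular of weight $(k,l)$}. The partial Hasse invariant $\Ha_\tau$ has weight $(h_\tau,0)$, where $h_\tau=pe_{\tau-1}-e_\tau$, and $k\geH k'$ means that $k-k'$ is a sum of vectors $h_\tau$. Put
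$$\Xi^+_{\min}=\{\,k\in\Z_{\ge1}^\Sigma \mid pk_\tau\ge k_{\tau-1}\text{ for all }\tau\,\}.$$
For irreducible $\rho$ and fixed $l$, Conjecture~7.3.1 of \cite{DS1} predicts a weight $k_{\min}\in\Xi^+_{\min}$ with two properties. Firstly, $\rho$ should be geometrically modular of weight $(k,l)$ exactly when $k\geH k_{\min}$. Secondly, for $k\in\Xi_{\min}^+$ this should happen exactly when every $\rho|_{G_{F_v}}$, $v|p$, has a crystalline lift of weight $(k,l)$, that is, with $\tau$-labelled Hodge--Tate weights $(k_\tau+l_\tau-1,l_\tau)$.

As evidence, they prove that a modular $\rho$ with a crystalline lift of weight $((k_0,1),(0,0))$ is geometrically modular of that weight if $F$ is quadratic, $p$ is inert and $3\le k_0\le p$ is odd \cite[Thm.~11.4.3]{DS1}. Wiersema \cite{Wie} extended their weight-shifting method to higher degree. Diamond and Sasaki \cite{DS2} have since shown that modularity in the sense of \cite{BDJ} implies geometric modularity, and S.~Yang \cite{YaS} proved cases of the converse, notably for quadratic $F$. Crystalline loci with $1\le k_\tau\le p+1$ are studied in \cite{BBH,KLS1}. In that range and for $p\ge7$, Kansal, Levin and Savitt \cite{KLS2} show that geometric modularity implies crystalline liftability, assuming the same in regular weights for Hilbert and certain quaternionic forms. They report that D.~Yang and S.~Yang have announced a proof of this assumption for inert $p$, and they treat parallel weight one at $v$ unconditionally (see also \cite{DW}, and \cite{GKa} for the other direction).

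\subsection{The least crystalline weight}
Our first result is local.

\begin{ithm}\label{ithm:local}
Let $p$ be odd, $K/\Q_p$ a finite unramified extension, $\sigma:G_K\to\GL_2(\Fb)$ a continuous representation and $l\in\Z^{\Sigma_K}$. The set of $k\in\Z_{\ge1}^{\Sigma_K}$ for which $\sigma$ has a crystalline lift of weight $(k,l)$ has a least element $k(\sigma,l)$ under $\leH$, and $k(\sigma,l)\in\Xi_{\min}^+$. The set contains every $k\geH k(\sigma,l)$ such that $1\le k_\tau\le p+1$ for all $\tau$.
\end{ithm}

The weight is read off from a canonical lattice in the $(\varphi,\Gamma)$-module of $\sigma$. If $a_\tau\ge b_\tau$ are the exponents of the elementary divisors of $\varphi$ on this lattice, and $m_\tau$ is the smaller of their residues in $\{0,\dots,p-1\}$, then
\begin{equation}\label{eqn:recipe}
k(\sigma,l)_\tau=1+a_\tau+b_\tau-m_\tau+pm_{\tau+1}
\end{equation}
(see Definition~\ref{def:weight}). For $K=\Q_p$ and $a<p$, this is Serre's formula $1+a+pb$.

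\subsection{The weights of a modular Galois representation}
Let $k(\rho,l)\in\Z^\Sigma$ have components $k(\rho|_{G_{F_v}},l_v)$. We say that $\rho$ satisfies (TW) if $\rho|_{G_{F(\zeta_p)}}$ is irreducible and, when $p=5$, does not have projective image $A_5$.

\begin{ithm}\label{ithm:global}
Suppose that $\rho$ is irreducible and geometrically modular of some weight, and let $k,l\in\Z^\Sigma$.
\begin{enumerate}
\item Assume that $p\ge7$, or that $p=5$ and {\rm(TW)} holds. If $\rho$ is geometrically modular of weight $(k,l)$, then $k\geH k(\rho,l)$.
\item Assume {\rm(TW)}. If $k\geH k(\rho,l)$, then $\rho$ is geometrically modular of weight $(k,l)$.
\end{enumerate}
\end{ithm}

Nothing is assumed about the weight, the residue degrees or the local representations. The two theorems together give the following.

\begin{icor}\label{icor}
Let $\rho$ be as in Theorem~\ref{ithm:global}.
\begin{enumerate}
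\item Suppose that $p\ge5$ and {\rm(TW)} holds. Then $\rho$ is geometrically modular of weight $(k,l)$ if and only if there is $k'\leH k$ in $\Z^\Sigma_{\ge1}$ such that every $\rho|_{G_{F_v}}$, $v|p$, has a crystalline lift of weight $(k'_v,l_v)$.
\item Suppose that $p\ge7$, that $\rho$ is geometrically modular of weight $(k,l)$, and that $1\le k_\tau\le p+1$ for all $\tau\in\Sigma_v$. Then $\rho|_{G_{F_v}}$ has a crystalline lift of weight $(k_v,l_v)$.
\end{enumerate}
\end{icor}

Part (2) is the conclusion of \cite[Thm.~1.1]{KLS2} without its hypothesis. In the situation of part (1), the weight $k(\rho,l)$ has the first property conjectured in \cite{DS1}, and it has the second whenever $k_\tau\le p+1$ for all $\tau$. The second property cannot be expected on all of $\Xi_{\min}^+$ (Remark~\ref{rmk:fail}), and part (1) takes its place. We do not prove Theorem~\ref{ithm:global}(1) for $p=3$, or Theorem~\ref{ithm:global}(2) without (TW). In particular we do not recover the exceptional case with $p=5$ of \cite[Thm.~11.4.3]{DS1}.

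\subsection{Wach lattices, $\Theta$-operators and Euler factors}
In \S\ref{sec:wach} we define $k(\sigma,l)$ and a non-ordinary variant $k^\nil(\sigma,l)$ (for $F=\Q$, compare \cite{Bao}). The tools are a mod $p$ Sen operator and a form of Cartier descent, which have prismatic counterparts in \cite{BL,BGK}. In \S\ref{sec:lifts} we construct crystalline lifts by successive approximation of Wach modules, a technique going back to \cite{BLZ}.

The global argument follows the $\Theta$-cycle of the $p$-depleted eigenform, as in \cite{Jo,Ed}, and shows that its minimal weight is $k^\nil$. Section~\ref{sec:forms} provides the geometric input, including a vanishing theorem in the spirit of \cite{LS}, which we strengthen using Goren--Oort strata. Section~\ref{sec:euler} reduces the study of arbitrary eigenforms to the depleted one, using Wiese's doubling argument \cite{Wi,CG} and patching. The proof is completed in \S\ref{sec:proof}. The upper bound there starts from the conjecture of \cite{BDJ}, proved in \cite{GLS,GKi}, and combines the weight shifting of \cite{DS1,Wie} with the operation $\nu$ of \cite{BBH}. For the lower bound we move a hypothetical counterexample up the $\Theta$-cycle until it lifts to characteristic zero.

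\section{Wach lattices}\label{sec:wach}

In this section we define the weights $k(\sigma,l)$ and $k^\nil(\sigma,l)$ and compare them.

\subsection{Notation}
We use the conventions of \cite{DS1}; thus $\chi_\cyc$ has Hodge--Tate weight $-1$. Let $\cO$ be the ring of integers of a finite extension of $\Q_p$, enlarged when necessary, with uniformiser $\varpi$ and residue field $E$. An integer also denotes the corresponding parallel weight, and inequalities between weights without a subscript are componentwise.

Let $K/\Q_p$ be unramified of degree $f$. Every $k\in\Z^{\Sigma_K}$ can be written as
$$k=\sum_\tau n_\tau(k)h_\tau,\qquad n_\tau(k)=(p^f-1)^{-1}\sum_{i=0}^{f-1}p^ik_{\tau+i}.$$
We put $\theta_\tau=pe_{\tau-1}+e_\tau$ and
$$\deg_\tau k=pk_\tau-k_{\tau-1}=p^2n_{\tau+1}(k)-2pn_\tau(k)+n_{\tau-1}(k).$$
Finally let $\Phi k=k+\sum k_\tau h_\tau$, so that $(\Phi k)_\tau=pk_{\tau+1}$ and $n_\tau(\Phi k)=pn_{\tau+1}(k)$.

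\subsection{Wach modules}
Write $\mathrm{Gal}(K(\mu_{p^\infty})/K)=\Delta\times\gamma^{\Z_p}$ with $\chi_\cyc(\gamma)=1+p$. This group and $\varphi$ act $\cO$-linearly on $\cO[[\pi]]$ in the usual way. Let
$$\lambda=\sum_{a\in\mathbb{F}_p}(1+\pi)^{[a]},\qquad u=\lambda-p,\qquad R=\cO[[\pi]]^\Delta=\cO[[u]].$$
Up to units we have $u=\pi^{p-1}$, $\lambda=\varphi(\pi)/\pi$ and $\varphi(u)=u\lambda^{p-1}$. The element $\gamma(u)-u$ is divisible by $u$ and by $\lambda$, and has $u$-adic valuation $2$ modulo $p$. It therefore equals $\eta u\lambda$ for a unit $\eta$. Put
$$\nabla=(\gamma-1)/(\eta u).$$
A semilinear action of $\gamma$ on a free module is trivial modulo $u$ if and only if $\nabla$ preserves the module, and $\nabla$ is then linear modulo $\lambda$. We have $\nabla(\lambda^n)\equiv\{n\}\lambda^n \bmod\lambda^{n+1}$, where $\{n\}=((1+p)^n-1)/p$.

After taking $\Delta$-invariants, the results of \cite[\S III.4]{Be} read as follows. Lattices in two-dimensional crystalline representations of $G_K$ correspond to tuples $(\widetilde N_\tau)$ of free $R$-modules of rank two, with a semilinear action of $\gamma$ trivial modulo $u$ and $\gamma$-equivariant isomorphisms $\varphi^*\widetilde N_{\tau+1}[1/\lambda]\simeq\widetilde N_\tau[1/\lambda]$. We index the components so that the $\tau$-labelled weights are the exponents of $\lambda$ in the elementary divisors of $\varphi^*\widetilde N_{\tau+1}[1/p]$ in $\widetilde N_\tau[1/p]$. The $\varphi$-module $\bigoplus(\widetilde N_\tau/u)[1/p]$ is $D_{\mathrm{crys}}$. Moreover $\bigoplus(\widetilde N_\tau/\varpi)[1/u]$ is the module of $\Delta$-invariants in the \'etale $(\varphi,\Gamma)$-module of the reduction.

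Now fix $\sigma:G_K\to\GL_2(E)$, and let $D=\bigoplus D_\tau$ be the $\Delta$-invariants in its $(\varphi,\Gamma)$-module. A \emph{Wach lattice} is a $\nabla$-stable $E[[u]]$-lattice $L\subset D_\tau$. Such lattices exist, since $\sigma$ has a crystalline lift, and they are closed under sums, intersections and scaling. Let $\Sen_L$ be the endomorphism $-\nabla$ of $L/uL$, and let $\varphi^*L\subset D_{\tau-1}$ be the span of $\varphi(L)$.

\begin{lemma}\label{lem:lattice} Let $L\subset D_\tau$ be a Wach lattice.
\begin{enumerate}
\item A sublattice $L'$ of colength one is a Wach lattice if and only if $L'/uL$ is stable under $\Sen_L$.
\item Suppose that $L=\langle x,y\rangle$ and that $L'=\langle u^ix,u^jy\rangle$ is a Wach lattice. Then the eigenvalues $\alpha,\beta$ of $\Sen_L$ can be ordered so that those of $\Sen_{L'}$ are $\alpha-i,\beta-j$. If $i\ne j$, then $\alpha,\beta$ are the diagonal entries of $\Sen_L$.
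\item $\Sen_L=0$ if and only if $L=\varphi^*L'$ for a Wach lattice $L'\subset D_{\tau+1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) is clear. In (2) the diagonal entries change by $-i$ and $-j$, and if $i\neq j$ then both matrices are triangular. In (3), $\gamma$ is trivial modulo $u^p$ on $\varphi^*L'$, which gives one implication.

Suppose that $\Sen_L=0$, and use a hat for extension of scalars to $E[[\pi]]$. The operator $T=(\gamma-1)/\pi^p$ preserves $\widehat L$. It also preserves each summand in
$$\widehat D_\tau=\bigoplus_{i=0}^{p-1}(1+\pi)^i\varphi(\widehat D_{\tau+1}),$$
acting on the $i$th as $T_i=((1+\pi)^i\gamma-1)/\pi$ acts on $\widehat D_{\tau+1}$. Since $p>2$, the operator $T_i-i$ raises the $\pi$-adic valuation defined by any Wach lattice in $D_{\tau+1}$. So $T^{p^n}$ converges to $i$ on the $i$th summand, and $\widehat L$ is the sum of its intersections with the summands. As $1+\pi$ is a unit, $\widehat L$ is spanned by $\varphi$ of the lattice $\varphi^{-1}(\widehat L)$. The actions of $\gamma$ and $\Delta$ on this lattice are trivial modulo $\pi$, and we take $L'$ to be its $\Delta$-invariants.
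\end{proof}

Suppose that $L_0=\varphi^*L'$ with $L'$ a Wach lattice. By the lemma, every line in $u^{-1}L_0/L_0$ begins a unique chain of Wach lattices $L_0\subset L_1\subset\dots\subset L_p$ with $L_i/L_0$ cyclic of length $i$. Indeed $\Sen_{L_i}$ has eigenvalues $i$ and $0$, which are distinct for $0<i<p$. We call the chain a \emph{ray}. It is \emph{open} if $\Sen_{L_p}=0$, and \emph{closed} otherwise. A closed ray cannot be prolonged to length $p+1$, since $\Sen_{L_p}$ then has only one stable line. The ends of the open rays are the $\varphi^*L''$, where $L''$ is a Wach lattice containing $L'$ with colength one. In particular all rays are open if $\Sen_{L'}$ is scalar.

\subsection{Definition of the weight}
Fix $l\in\Z^{\Sigma_K}$, and write $\varphi_l$ for $u^{-l_\tau}\varphi:D_{\tau+1}\to D_\tau$. Twisting by a crystalline character allows us to assume $l=0$ when convenient.

\begin{definition}
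A \emph{system} is a tuple $N=(N_\tau)$ of Wach lattices. Its \emph{type} is given by the exponents $a_\tau\ge b_\tau$ of the elementary divisors of $\varphi_l^*N_{\tau+1}$ in $N_\tau$, and its \emph{weight} is $1+a+b$. It is \emph{effective} if $b\ge0$. An effective system is
\begin{itemize}
\item \emph{admissible} if $p\mid a_\tau b_\tau$ for all $\tau$;
\item \emph{nilpotent} if $\varphi_l$ is topologically nilpotent on $\bigoplus N_\tau$;
\item \emph{saturated at $\tau$} if $N_{\tau+1}$ is the largest Wach lattice which $\varphi_l$ maps into $N_\tau$, and \emph{saturated} if this holds for all $\tau$.
\end{itemize}
\end{definition}

By Lemma~\ref{lem:lattice}, the Sen operator of $u^{l_\tau}N_\tau$ has eigenvalues $a_\tau$ and $b_\tau$. Shrinking $N_\tau$ by colength one adds $h_\tau$ to the weight. Write $u^{l_\tau}N_\tau=\langle x,y\rangle$ and $\varphi^*N_{\tau+1}=\langle u^{a_\tau}x,u^{b_\tau}y\rangle$. If $a_\tau>b_\tau$, the Wach lattices $\langle u^{a_\tau-i}x,u^{b_\tau}y\rangle$, for $0\le i\le\min(a_\tau-b_\tau,p)$, lie on a unique ray from $\varphi^*N_{\tau+1}$. We call it the \emph{ray of $N$ at $\tau$}.

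\begin{lemma}\label{lem:sat}
\begin{enumerate}
\item An effective system is saturated at $\tau$ if and only if either $a_\tau<p$, or $a_\tau\ge p>b_\tau$ and its ray at $\tau$ is closed. In both cases $a_\tau-b_\tau\le p$.
\item There is a largest effective system $M(l)$ and a largest nilpotent system $M^\nil(l)$. Both are saturated, and $M^\nil(l)$ is the only saturated nilpotent system.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Drop the index $\tau$. Saturation fails exactly when $L=\langle x,y\rangle$ contains the end of an open ray from $L_0=\langle u^ax,u^by\rangle$. This happens if $b\ge p$. If $b<p$, then $L$ can contain the end of a ray only if $a\ge p$ and the ray is that of $N$. In that case it does, since $L_p\subset u^bL$ if $a-b\ge p$, and $L_p\subset u^{a-b-p}L_{a-b}=u^{a-p}L$ otherwise. A closed ray cannot be prolonged, so $a-b\le p$.

(2) Both classes of systems are closed under sums, and contain $u^nN$ for large $n$. Enlarging $N_\tau$ lowers the non-negative number $n_\tau(a+b)$ by a positive integer, so largest elements exist. They are saturated, because enlarging $N_{\tau+1}$ to a Wach lattice mapping into $N_\tau$ preserves both classes. Finally let $N$ be saturated and nilpotent. Then $(\varphi_l^n)^*M^\nil(l)\subset N$ for large $n$, and hence for $n=0$ by descending induction.
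\end{proof}

For a type as in part (1), put
$$(m_\tau,j_\tau)=\begin{cases}(b_\tau,a_\tau),&\text{if }a_\tau<p,\\ (a_\tau-p,\,b_\tau+p),&\text{if }a_\tau\ge p.\end{cases}$$
Thus $m_\tau$ is the smaller of the residues of $a_\tau$ and $b_\tau$, and $j_\tau$ is congruent to the larger. We attach to the type the weight
\begin{equation}\label{eqn:k}
k=1+a+b+\sum_\tau m_\tau h_\tau,\qquad\text{that is,}\qquad k_\tau=1+j_\tau+pm_{\tau+1}.
\end{equation}

\begin{definition}\label{def:weight}
We let $k(\sigma,l)$ and $k^\nil(\sigma,l)$ be the weights (\ref{eqn:k}) attached to $M(l)$ and $M^\nil(l)$ respectively.
\end{definition}

\begin{proposition}\label{prop:min}
\begin{enumerate}
\item An admissible system has weight $\geH k(\sigma,l)$, and weight $\geH k^\nil(\sigma,l)$ if it is nilpotent.
\item If $\sigma$ has a crystalline lift of weight $(k,l)$, then $k\geH k(\sigma,l)$. If moreover $l=0$ and all slopes of $D_{\mathrm{crys}}$ are positive, then $k\geH k^\nil(\sigma,0)$.
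\item Both weights lie in $\Xi_{\min}^+$ and are at most $p^2+p$.
\item If $p\nmid k^\nil(\sigma,l)_s$, then $k^\nil(\sigma,l-e_s)=k^\nil(\sigma,l)+\theta_s$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) The system is contained in $M(l)$, resp.~$M^\nil(l)$. By Lemma~\ref{lem:lattice}(2), its colength at $\tau$ is at least $m_\tau$.

(2) Take $l=0$. The Wach module of the lift reduces to an effective system of weight $k$, which is nilpotent if the slopes are positive. The image of $\varphi^*\widetilde N_{\tau+1}$ in $\widetilde N_\tau/\lambda$ is non-zero and killed by $\nabla$, so the system is admissible.

(3) We have $0\le m_\tau\le p-1$ and $m_\tau\le j_\tau\le2p-1$. If $j_\tau>m_\tau$, then $pk_\tau\ge2p+pm_\tau\ge k_{\tau-1}$. Otherwise $a_\tau=b_\tau$, so the Sen operator at $\tau$ is scalar. All rays at $\tau-1$ are then open, so $j_{\tau-1}<p$, and again $pk_\tau\ge k_{\tau-1}$.

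(4) Replacing $l$ by $l-e_s$ adds $(1,1)$ to the type of $M^\nil(l)$ at $s$. Neither $a_s$ nor $b_s$ is $-1$ modulo $p$, so the system remains saturated. It therefore equals $M^\nil(l-e_s)$, and $m_s$ and $j_s$ both increase by $1$.
\end{proof}

\subsection{Unramified subrepresentations}
Let $\iota(\sigma,l)\in\{0,1,2\}$ be the dimension of the space of invariants in $\sigma|_{I_K}\otimes\prod\epsilon_\tau^{l_\tau}$, where the $\epsilon_\tau$ are the fundamental characters.

\begin{proposition}\label{prop:iota}
We have $k^\nil(\sigma,l)=\Phi^{\iota(\sigma,l)}k(\sigma,l)$. If $k^\nil(\sigma,l)\leH k'$ for some $k'\le p+1$, then $\iota(\sigma,l)=0$.
\end{proposition}
\begin{proof}
Take $l=0$, and write $M$, $M^\nil$, $k$, $k^\nil$, $\iota$. The part of $M/uM$ on which $\varphi$ is bijective lifts uniquely to a finite-dimensional $\varphi$-stable subspace of $M$. This subspace is fixed by $\gamma$, so it defines an unramified subrepresentation. Conversely, the corresponding subspace for $\sigma^{I_K}$ lies in $M$ by maximality. So the bijective part has rank $\iota$. If $\iota=0$, then $M=M^\nil$. We have $\iota=2$ exactly when $k=1$; then $M^\nil=uM$ has type $(p-1,p-1)$ and $k^\nil=p^2$.

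Suppose that $\iota=1$. Then $M$ has $b=0$, $m=0$ and $k=1+a$. Let $M'_\tau\subset M_\tau$ be the preimage of the line in $M_\tau/u$ on which $\varphi$ is nilpotent, so that $M^\nil_\tau$ is $M_\tau'$ or $uM_\tau$.

In the first case $\Sen_{M_\tau}$ has two stable lines, so $a_\tau\neq p$. The eigenvalues on $M_\tau^\nil$ are $-1$ and $a_\tau$, so $m^\nil_\tau=a_\tau$. In the second case $a_\tau\ne0$, since otherwise $M_\tau'$ is a Wach lattice, and its images under the powers of $\varphi^*$ generate a nilpotent system. The eigenvalues are now $-1$ and $a_\tau-1$, so $m_\tau^\nil=a_\tau-1$. In both cases the length of $M_\tau/M^\nil_\tau$ plus $m_\tau^\nil$ equals $k_\tau$. Hence $k^\nil=k+\sum k_\tau h_\tau=\Phi k$.

If $\iota>0$, it follows that $k^\nil\ge p$ and that $k^\nil_{\tau-1}\ge2p$ for some $\tau$. Then $n_\tau(k^\nil)>1+p/(p-1)>n_\tau(p+1)$, which proves the last assertion.
\end{proof}

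\section{Crystalline lifts}\label{sec:lifts}

In this section we prove Theorem~\ref{ithm:local}.

\subsection{The lifting theorem}
\begin{theorem}\label{thm:lift}
Let $M$ be an effective system which is saturated at one or more $\tau$, and has type $(p,0)$ at all the others. Then $\sigma$ has a crystalline lift of weight $(k,l)$, where $k$ is given by (\ref{eqn:k}).
\end{theorem}
\begin{proof}
We may assume that $l=0$ and $\varpi^2\mid p$.

\medskip\noindent\emph{Step 1: a chain of lattices.}
Fix $\tau$, write $a,b,j$ for $a_\tau,b_\tau,j_\tau$, and let $d=a-b$. Let $L_i=\langle u^{-i}x,y\rangle$, $0\le i\le p$, be the ray of $M$ at $\tau$ (any ray from $\varphi^*M_{\tau+1}$ if $d=0$). Thus $M_\tau=u^{-b}L_d$. Put $L_{p+i}=u^{-i}L_{p-i}$ for $0<i<p$, and
$$N_\tau=L_j=\begin{cases}\langle u^{-a}x,y\rangle,&\text{if }a<p,\\ \langle u^{-p}x,u^{-b}y\rangle,&\text{if }a\ge p.\end{cases}$$
Then $N_\tau$ has a basis $(x_\tau,y_\tau)$ such that $M_\tau=\langle u^{-m_\tau}x_\tau,y_\tau\rangle$ and $\Sen_{N_\tau}$ has diagonal entries $0,j$. In particular $N$ is an admissible system of weight $k$. For $0<i<j$ the operator $\Sen_{L_i}$ has rank one, and its image is $uL_{i+1}/uL_i$. (For $i=p$ this holds because $b>0$, so that the ray is closed.)

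\medskip\noindent\emph{Step 2: deforming the chain.}
Let $B$ be an Artinian local $\cO$-algebra with residue field $E$. A \emph{lift} of $N_\tau$ is a semilinear action of $\gamma$ on $B[[u]]x_\tau\oplus B[[u]]y_\tau$ which is trivial modulo $u$ and lifts the given one. From a lift $\widetilde N$ of $N_{\tau+1}$ we shall construct, functorially in $B$, a lift $\mathcal F_\tau(\widetilde N)$ of $N_\tau$ containing $\varphi^*\widetilde N$.

Put $m=m_{\tau+1}$, $n=pm$, $x'=\varphi(x_{\tau+1})$ and $y'=\varphi(y_{\tau+1})$, and suppose first that $m>0$. Write $\gamma x'=\alpha x'+\beta y'$ and $\gamma y'=\beta'x'+\alpha'y'$. For $z\in B[[u]]$, define $c(z)\in B[[u]]$ by
$$\eta u\lambda\,c(z)=\beta+\alpha'\gamma(z)-\alpha z-\beta'z\gamma(z).$$
Then $\nabla(x'+zy')\equiv\lambda c(z)y'$ modulo $\lambda(x'+zy')$. We claim that for any $c_0\in\varpi\cO$ there is a unique polynomial $z$ of degree less than $n$, with coefficients in $\mathfrak m_B$, such that
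\begin{equation}\label{eqn:hensel}
c(z)\equiv c_0\lambda^{n-1}\bmod\lambda^n.
\end{equation}

Over $E$ the value $z=0$ is a solution, as $\varphi^*M_{\tau+1}$ has zero Sen operator. There are $n$ equations in $n$ unknowns. By Hensel's Lemma it is therefore enough to show, for $z\in E[[u]]$, that $u^{n+2}\mid\alpha'\gamma(z)-\alpha z$ implies $u^n\mid z$. Write $z=\sum_{i=0}^{p-1}(1+\pi)^i\varphi(z_i)$, $\alpha=\varphi(\alpha_0)$ and $\alpha'=\varphi(\alpha'_0)$. The hypothesis implies that every
$$(1+\pi)^i\alpha_0'\gamma(z_i)-\alpha_0z_i$$
is divisible by $\pi u^m$. For $i\ne0$ this element has the valuation of $\pi z_i$, so $u^m\mid z_i$. For $i=0$ we have $z_0\in E[[u]]$. If $z_0$ had $u$-adic valuation $r<m$, the coefficient of $u^{r+1}$ would be a unit times $r-j_{\tau+1}$. This is non-zero, since the residue of $j_{\tau+1}$ is at least $m$. So $u^m\mid z_0$, and the claim follows.

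Let $x''=\lambda^{-n}(x'+zy')$ and $\widetilde L_0=\langle x'',y'\rangle$. This is a $\nabla$-stable lift of $L_0$, and modulo $\lambda$ we have
$$\nabla x''=\{-n\}x''+(1+p)^{-n}c_0y',\qquad\nabla y'=0.$$
Lift the line $uL_1/uL_0$ to one spanned by $x''+ty'$ with $t\in\cO$, or by $\varpi x''+y'$. Accordingly take $c_0=(1+p)^n\{-n\}t$ or $c_0=(1+p)^n\{-n\}/\varpi$; both lie in $\varpi\cO$. Then $\nabla$ acts on the lifted line by $\{-n\}$. If $m=0$ the same holds with $z=0$, since $\nabla$ vanishes on $\varphi^*\widetilde N/\lambda$.

Let $\widetilde L_1$ be $\lambda^{-1}$ times the preimage of this line. Inductively, for $i\ge1$, the operator $\nabla$ kills the image of $\widetilde L_{i-1}$ in $\widetilde L_i/\lambda$ and acts by $\{-n-i\}$ on the quotient. For $i<j$ it is non-zero modulo $\mathfrak m_B$. Its image is therefore a rank one direct summand, on which it acts by $\{-n-i\}$. We let $\widetilde L_{i+1}$ be $\lambda^{-1}$ times the preimage of that summand; it is $\nabla$-stable and lifts $L_{i+1}$.

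Normalising one coordinate of a generator of each line gives functorial bases of the $\widetilde L_i$. After a fixed change of basis over $R$, the module $\mathcal F_\tau(\widetilde N)=\widetilde L_j$ is a lift of $N_\tau$.

\medskip\noindent\emph{Step 3: the derivative.}
Lifts of $N_\tau$ to $E[\varepsilon]$ are the actions $(1+\varepsilon h)\gamma$ with $h\in u\End N_\tau$. Their isomorphism classes form the quotient $H_\tau$ of $u\End N_\tau$ by the coboundaries $g-\gamma g\gamma^{-1}$, $g\in\End N_\tau$. Let $d\mathcal F_\tau:u\End N_{\tau+1}\to H_\tau$ be the linear map induced by $\mathcal F_\tau$. We claim that
$$\Psi:\bigoplus u\End N_\tau\to\bigoplus H_\tau,\qquad h\mapsto h-d\mathcal F(h),$$
is surjective. For $r\ge1$ put $V^r_\tau=u\End N_\tau\cap u^r\End M_\tau$.

Firstly, $V^1_\tau$ maps onto $H_\tau$. Indeed the lattices $\langle u^{-i}x_\tau,y_\tau\rangle$ with $0\le i<m_\tau$ have distinct Sen eigenvalues. So $M_\tau$ deforms as a Wach lattice along with $N_\tau$, and a change of basis makes its deformation constant.

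Now let $h\in V^r_{\tau+1}$. Then $z=0$ solves (\ref{eqn:hensel}), so $\widetilde L_0=L_0[\varepsilon]$ with the action deformed by $\varphi(h)\in u^{pr}\End L_0$. A deformation by an element of $u^2\End L_i$ does not change the Sen operator of $L_i$. If $r\ge2$, then $\varphi(h)\in u^{pr-p}\End L_i\subset u^{r+1}\End L_i$ for all $i$. The whole chain is then constant, and
\begin{equation}\label{eqn:contract}
d\mathcal F_\tau(h)=\varphi(h)\in V_\tau^{r+1}.
\end{equation}

Suppose that $r=1$. Let $\kappa$ be the endomorphism with $\kappa x=y$ and $\kappa y=0$. Then $\varphi(h)\in u^2\End L_i$ for $i\le p-2$, and modulo $u^2\End L_{p-1}$ it is a multiple of $u^p\kappa$. Since $\Sen_{L_{p-1}}$ is diagonal with distinct eigenvalues, we can remove this term by adding the coboundary of a multiple $g$ of $u^{p-1}\kappa$. We have $g\in u\End L_i$ for $i\le p-2$. So this change of basis does not move the first line, and the result $h'$ lies in $u^2\End L_i$ for all $i\le p-1$.

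On $L_p$, the deformation $h'$ changes the Sen operator by a multiple of $\varepsilon u^p\kappa$. If the ray is closed, then $\Sen_{L_p}$ is itself a non-zero multiple of $u^p\kappa$, so its image is unchanged. In all cases the chain is therefore constant, and $d\mathcal F_\tau(h)=h'\in V^1_\tau$. If $d<p$, then $h'\in V^2_\tau$. If $d=p$ and the ray is closed, we can move $h'$ into $V^2_\tau$ by adding the coboundary of a diagonal matrix, which lies in $\End N_\tau$. Thus $d\mathcal F_\tau(h)$ is represented in $V^2_\tau$ whenever $M$ is saturated at $\tau$.

By (\ref{eqn:contract}), the class of any $h\in\bigoplus V^2_\tau$ is $\Psi(\sum_{i\ge0}\varphi^i(h))$. Modulo the image of $\Psi$, a class from $V^1_{\tau+1}$ equals one from $V^1_\tau$. Repeating this until we reach an index where $M$ is saturated proves the claim.

\medskip\noindent\emph{Step 4: conclusion.}
Suppose given lifts $\widetilde N_\tau$ over $\cO/\varpi^i$ and isomorphisms of lifts $\mathcal F_\tau(\widetilde N_{\tau+1})\simeq\widetilde N_\tau$. Lift the $\widetilde N_\tau$ arbitrarily to $\cO/\varpi^{i+1}$. The obstruction to lifting the isomorphisms lies in $\bigoplus H_\tau$, and changing the lifts by $\varpi^ih$ changes it by $\Psi(h)$. So it can be made to vanish.

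In the limit we obtain a Wach module over $R$ reducing to $N$, hence a crystalline lift of $\sigma$. The eigenvalues of $\nabla$ on $\widetilde N_\tau/\lambda$ are $0$ and $\{1-k_\tau\}$. As in Lemma~\ref{lem:lattice}(2), they are also the $\{-w\}$ for the $\tau$-labelled weights $w$. These weights are therefore $(k_\tau-1,0)$.
\end{proof}

\subsection{Bounded weights}
Proposition~\ref{prop:min} and Theorem~\ref{thm:lift} prove all of Theorem~\ref{ithm:local} except its last sentence, to which we now turn.

\begin{corollary}\label{cor:bounded}
If $1\le k\le p+1$, the following are equivalent: {\rm(1)} $k\geH k(\sigma,l)$; {\rm(2)} there is a system of type $(k-1,0)$; {\rm(3)} $\sigma$ has a crystalline lift of weight $(k,l)$.
\end{corollary}
\begin{proof}
Take $l=0$. We know that (3) implies (1). Assume (1). Step~1 above provides an admissible system of weight $k(\sigma,0)$. Let $N$ be any admissible system of weight $k'\leH k$ with $k'\ne k$; we show how to raise its weight. Note that if $n_t(k)>n_t(k')$ and $k'_t=1$, then $n_{t+1}(k)>n_{t+1}(k')$.

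If $k'=1$, it follows that $p\leH k$. The preimages of a $\varphi$-stable family of lines in the $N_\tau/u$ then form a system of type $(p-1,0)$. If $k'\ne1$, there is a $t$ with $n_t(k)>n_t(k')$ and $k'_t\ge2$. We replace $N_t$ by $uN_t+\varphi^*N_{t+1}$ if $b_t=0$, and by the preimage of a line in $\ker\Sen_{N_t}$ if $b_t>0$. This gives an admissible system of weight $k'+h_t$. Eventually we reach an admissible system of weight $k$, and $a+b\le p$ forces $b=0$.

Finally (2) implies (3) by Theorem~\ref{thm:lift}, unless $k=p+1$ and all the rays of the system $N$ are open. In that case $N_\tau=\varphi^*N'_{\tau+1}$ for a system $N'$ of type $(1,0)$, so $\sigma$ has a crystalline lift of weight $(2,0)$. Such a $\sigma$ is known to have one of weight $(p+1,0)$ as well \cite[\S8.6]{EG}.
\end{proof}

\begin{remark}\label{rmk:fail}
Some bound on $k$ is needed, even within $\Xi_{\min}^+$. For $f=3$, the weight $k=(2p+2,p,1)$ lies in $\Xi_{\min}^+$ and satisfies $k\geH2$. By \cite[Thm.~4.8.14]{EG}, the $\sigma$ with a lift of weight $(2,0)$ form a stack of dimension $3$, while those with a lift of weight $(k,0)$ form one of dimension $2$. The same count is made for the weight $(1,p+2)$ in \cite[\S1.1]{KLS2}.
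\end{remark}

\section{Hilbert modular forms}\label{sec:forms}

From now on $\rho$ is irreducible and geometrically modular, $\sigma_v=\rho|_{G_{F_v}}$, and \emph{eigenform} means one giving rise to $\rho$. In this section we prove two divisibility lemmas and a criterion for lifting to characteristic zero.

\subsection{$\Theta$-operators}
Let $Z_\tau$ be the divisor of $\Ha_\tau$. These divisors meet transversally, and the strata $Z_T=\bigcap_{\tau\in T}Z_\tau$ are smooth, and proper if $T\ne\emptyset$. The \emph{minimal weight} $\nu(g)$ of a form $g\neq0$ is its weight $k$ after dividing by partial Hasse invariants as often as possible. For eigenforms it lies in $\Xi_{\min}^+$, by \cite{DK1} and \cite[\S4]{DS2}.

We use the following facts from \cite[\S\S8.2, 9.4]{DS1}. The operator $\Theta_\tau$ adds $(\theta_\tau,-e_\tau)$ to the weight and multiplies the coefficient of $q^m$ by $\tau(m)$. These operators commute with each other, with the partial Hasse invariants and with the Hecke operators away from $p$. The form $\Theta_\tau^pg$ is divisible by $\Ha_\tau^p$, and
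\begin{equation}\label{eqn:theta}
\Ha_\tau\mid\Theta_\tau g\quad\Longleftrightarrow\quad\Ha_\tau\mid g\ \text{ or }\ p\mid k_\tau.
\end{equation}

\begin{lemma}\label{lem:bol}
If $0\le j\le p-1$ and $k_\tau\equiv1-j\bmod p$, then $\Ha_\tau^j$ divides $\Theta_\tau^jg$.
\end{lemma}
\begin{proof}
Suppose that $\Theta_\tau^jg=\Ha_\tau^ig'$ with $i<j$ and $\Ha_\tau\nmid g'$. The weight of $g'$ at $\tau$ is $1+i$ modulo $p$, so $\Ha_\tau\nmid\Theta_\tau^{p-j}g'$ by (\ref{eqn:theta}). This contradicts $\Ha_\tau^p\mid\Theta_\tau^pg$.
\end{proof}

\begin{lemma}\label{lem:cross}
Let $s\ne t$ be in $\Sigma_v$. Suppose that $g$ has weight $(k,l)$ with $1\le k_v\le p+1$ and $k_s=p+1$. If $\Ha_t\mid\Theta_sg$, then $\Ha_t\mid g$.
\end{lemma}
\begin{proof}
By the local formula in the proof of \cite[Thm.~8.2.2]{DS1} and the lemma following it, $\Theta_s$ acts on sections over $Z_t$. Along $Z_s$ it is multiplication by the weight at $s$ times a nowhere vanishing section. Suppose that $g|_{Z_t}\neq0$, and write it as $\Ha_s^ng'$ with $n$ maximal. Since $\Theta_sg'=0$, we have $p\mid k_s+n$, so $n\ge p-1$.

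Let $k'$ be the $\Sigma_v$-component of the weight of $g'$. By the determination of the cone of weights of $Z_t$ in \cite{DK2}, $k'$ lies in the rational cone generated by
\begin{itemize}
\item $\pm\theta_t$ and $-e_{t-1}$, if $f=\#\Sigma_v=2$;
\item $\pm\theta_t$, $p^3e_{t-2}-e_{t+1}$ and the $h_\tau$ with $\tau\ne t-1,t$, if $f\ge3$.
\end{itemize}
Write $t-1=s+i$ with $0\le i\le f-2$. The inequality $(p^f-1)n_s(k')\ge2p^ik'_{t-1}$ holds for each generator, and hence for $k'=k_v-nh_s$. As $k'_{t-1}>0$, we get $n<n_s(k_v)\le(p+1)/(p-1)\le p-1$, a contradiction.
\end{proof}

\subsection{A vanishing theorem}
\begin{definition}
We call $k\in\Z^\Sigma$ \emph{liftable} if there is a subset $B\subset\Sigma$ such that $y=k-\sum_{s\in B}h_s$ satisfies $\deg_\tau y>2p-2$ for all $\tau$.
\end{definition}

This is a condition on each $k_v$ separately. It implies $y\ge3$, hence $k\ge2$. Let $X$ be the special fibre of a smooth projective toroidal compactification over $\cO$ of the Hilbert modular variety of a sufficiently small level $U(N)$, with $p\nmid N$. Let $\partial$ be its boundary divisor and $\mathcal L^{k,l}$ the automorphic line bundle. The bundles $\mathcal L^{0,l}$ are torsion.

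\begin{proposition}\label{prop:vanish}
If $k$ is liftable, then $H^i(X,\mathcal L^{k,l}(-\partial))=0$ for all $i>0$.
\end{proposition}
\begin{proof}
The Kodaira--Spencer isomorphism writes $\Omega^1_X(\log\partial)$ as a sum of line bundles $\Omega_\tau$ of weight $(2e_\tau,-e_\tau)$. By the proof of \cite[Lem.~8.2.3]{DS1}, the conormal bundle of $Z_T$ is $\bigoplus_{\tau\in T}\Omega_\tau$. Hence $\Omega^1_{Z_T}=\bigoplus_{\tau\notin T}\Omega_\tau$ for $T\ne\emptyset$.

We first decompose the de Rham complexes, omitting Frobenius twists from the notation. Since $(X,\partial)$ lifts modulo $p^2$, Deligne and Illusie \cite[\S\S2, 4.2]{DI} construct a morphism
$$\Omega^1_X(\log\partial)[-1]\to\mathrm{Fr}_*\Omega_X^\bullet(\log\partial)$$
inducing the inverse Cartier isomorphism. Order $\Sigma$, and for each subset multiply together the restrictions of this morphism to the corresponding $\Omega_\tau[-1]$. The sum of these products is a decomposition of $\mathrm{Fr}_*\Omega_X^\bullet(\log\partial)$. No antisymmetrisation is needed, and hence no bound on $p$. For $T\neq\emptyset$, composing with restriction to $Z_T$ and using adjunction gives morphisms $\Omega_\tau|_{Z_T}[-1]\to\mathrm{Fr}_*\Omega^\bullet_{Z_T}$. Those with $\tau\notin T$ decompose $\mathrm{Fr}_*\Omega^\bullet_{Z_T}$ in the same way.

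The proof of \cite[Cor.~2.8]{DI} now gives Kodaira vanishing on each $Z_T$. Similarly the proof of \cite[Cor.~3.8]{Ha} gives $H^i(X,K_X+\lceil A\rceil)=0$ for $i>0$, whenever $A$ is an ample $\Q$-divisor with fractional part supported on $\partial$. Both proofs use the bound on $p$ only to obtain the decomposition.

We have $\mathcal L^{k,l}(-\partial)=K_X\otimes\mathcal A(\sum_{s\in B}Z_s)$, where $\mathcal A=\mathcal L^{y-2,l'}$ for some $l'$, and $\deg_\tau(y-2)>0$ for all $\tau$. By \cite{YaD}, $\mathcal L^{\kappa,0}$ is nef on $X$ if all $\deg_\tau\kappa\ge0$. Moreover $\mathcal L^{n,0}(-\partial')$ is ample for some $n>0$ and some effective $\partial'$ supported on $\partial$. Hence $\mathcal A(-\varepsilon\partial')$ is ample for small $\varepsilon>0$. Finally, $K_X\otimes\mathcal A(\sum_{s\in B}Z_s)$ is filtered by the sheaves $K_{Z_T}\otimes\mathcal A$ for $T\subset B$, and we have shown that none of them has higher cohomology.
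\end{proof}

\subsection{Lifting to characteristic zero}
We handle parity as in \cite{DS2}, by allowing $l$ to be half-integral.

\begin{proposition}\label{prop:char0}
Suppose that $k$ is liftable, and that there is an eigenform of weight $(k,l)$ and level $U_1(\mathfrak n)$ whose $q$-expansion coefficients vanish at all indices divisible by $v$. Then $k_v\geH k^\nil(\sigma_v,l_v)$.
\end{proposition}
\begin{proof}
By twisting \cite[\S10.3]{DS1} we may assume $l=0$. The eigenform is cuspidal since $\rho$ is irreducible. In \cite[\S\S3--4]{DS1}, the weight $l$ enters only through the character $\alpha\mapsto\alpha^l$ of the totally positive $p$-adic units of $F$. Using positive square roots, the definitions therefore make sense for $l'=-k/2$. Since $k+2l'=0$, forms of weight $(k,l')$ are defined over $\cO$. Choose a continuous character $\xi:(\mathbb A_F^{\infty,p})^\times\to E^\times$ extending $\alpha\mapsto\alpha^{l'}$. As in \cite[\S4.6]{DS1}, at small enough level, twisting by $\xi$ identifies the reductions of the bundles of weights $(k,0)$ and $(k,l')$, and multiplies $T_w$ and $S_w$ by $\xi(w)$ and $\xi(w)^2$. By Proposition~\ref{prop:vanish}, all cusp forms of weight $(k,l')$ lift to $\cO$.

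Put $|k_v|=\sum_{\tau\in\Sigma_v}k_\tau$ and $f=\#\Sigma_v$. In characteristic zero, the two-term formula of \cite[\S\S9.5, 10.1]{DS1} for $T_v$ on $q$-expansions also holds for $v|p$. There $\Nm(v)^2S_v$ is an automorphism of the lattice of integral forms. So the two terms of $T_v^0=p^{|k_v|/2}T_v$ have coefficients of valuations $0$ and $|k_v|-f>0$. Thus $T_v^0$ preserves integral forms, and its reduction kills our twisted eigenform. The Deligne--Serre Lemma gives a cuspidal automorphic representation $\Pi$ of weight $(k,l')$, unramified at $p$, which lifts the twisted eigenvalues and on which $T^0_v$ is a non-unit.

Choose a CM quadratic extension $F'/F$, split above $p$, such that $\rho|_{G_{F'}}$ is irreducible and $\Pi_{F'}$ is cuspidal. Choose a prime of $F'$ over each prime of $F$ above $p$, say $\tilde v$ over $v$. This determines an extension $\tilde\tau$ of each $\tau$. By Chevalley's Theorem there is a Hecke character $\psi$ of $F'$, of conductor $\mathfrak c$ prime to $p$, such that
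$$\psi((\alpha))=\prod_\tau\bigl(\tilde\tau(\alpha)/|\tilde\tau(\alpha)|\bigr)^{k_\tau}\qquad\text{for }\alpha\equiv1\bmod\mathfrak c.$$
Then $\Pi_{F'}\otimes\psi$ is regular algebraic and polarisable. By \cite[Thm.~2.1.1]{BLGGT}, its Galois representation $r$ is crystalline at $\tilde v$ with weights $(k_\tau-1,0)$. The eigenvalues of $\varphi^f$ are $\psi(\tilde v)$ times the roots of the Hecke polynomial of $\Pi_v$. As $\psi(\tilde v)$ has valuation $|k_v|/2$, their sum and product are non-units, so both slopes are positive.

The character $\overline\psi\cdot(\xi\circ\Nm_{F'/F})$ sends $(\alpha)$ to $\prod\tilde\tau(\alpha^c)^{-k_\tau}$ if $\alpha$ is prime to $p$ and congruent to $1$ modulo a suitable ideal prime to $p$. It is therefore a ray class character unramified at $\tilde v$, and the reduction of $r$ is the twist of $\rho|_{G_{F'}}$ by it. Proposition~\ref{prop:min}(2) completes the proof.
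\end{proof}

\section{Euler factors at $p$}\label{sec:euler}

In this section we express the minimal weights of all eigenforms in terms of that of the $p$-depleted one.

\subsection{Euler factors and minimal weights}
Suppose first that $l=0$, so that $q$-expansions at level $U_1(\mathfrak n)$ are indexed by ideals. By \cite[Lem.~10.2.1]{DS1} and the stabilisation argument of \cite[\S10.6]{DS1}, any eigenform can be replaced by one of the same weight and some level $U_1(\mathfrak n)$ which is killed by $T_w$ for all $w|\mathfrak n$. Such a form is determined by $\rho$, its weight and its coefficients $c_i$ at the ideals $\prod_{v|p}v^{i_v}$. We call
$$Q=\sum_ic_i\prod_{v|p}X_v^{i_v}\in\Fb[[X_v:v|p]]$$
its \emph{Euler factor}. Stabilising at further primes changes neither $Q$ nor the weight.

Let $V$ consist of $0$ and all Euler factors, for all $k$ and $\mathfrak n$. The class of $k$ modulo $\sum\Z h_\tau$ is determined by $\det\rho$ \cite[Rem.~6.5.1]{DS1}, so $V$ is a vector space. For $Q\ne0$ in $V$, let $\nu(Q)$ be the minimal weight of the corresponding form for sufficiently divisible $\mathfrak n$. This makes sense because the minimal weight can only decrease as $\mathfrak n$ grows.

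By \cite[\S\S9.4, 9.7, 9.8]{DS1}, $V$ is stable under three operations. The product $\prod_{\tau\in\Sigma_v}\Theta_\tau^{p-1}$ sets $X_v=0$. The operator $T_v$, defined in weights $k\ge2$, sends $Q$ to $(Q-Q|_{X_v=0})/X_v$. The partial Frobenius $\Phi_v$ multiplies $Q$ by $X_v$ and replaces $k_v$ by $\Phi k_v$; we also write $\Phi_v$ for its effect on weights. In particular $1\in V$, and we let $\ff_0$ be the corresponding form.

For general $l$ we transport these definitions from a twist of $\rho$, using \cite[\S10.3]{DS1}. We obtain forms $\ff_l$ with $\Theta_\tau\ff_l=\ff_{l-e_\tau}$, up to scalars and partial Hasse invariants. The operators $\Theta_\tau$ with $\tau\notin\Sigma_v$ preserve $k_v$ and act periodically on the $q$-expansions of the $\ff_l$. So $\nu(\ff_l)_v$ depends only on $l_v$.

\begin{lemma}\label{lem:frob}
For $0\ne Q\in V$ and $\alpha\in\Fb^\times$, we have
$$\nu(X_vQ)=\nu((1-\alpha X_v)Q)=\Phi_v\nu(Q).$$
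\end{lemma}
\begin{proof}
The minimal form with Euler factor $X_vQ$ is killed by $\Theta_\tau$ for $\tau\in\Sigma_v$. Its weight on $\Sigma_v$ is thus divisible by $p$, by (\ref{eqn:theta}), and it lies in the image of $\Phi_v$ by \cite[Thm.~9.8.2]{DS1}. This gives the formula for $X_vQ$.

Let $g$ have Euler factor $Q$ and weight $k=\nu(Q)$. We must show that
$$g\prod_{s\in\Sigma_v}\Ha_s^{k_s}-\alpha\Phi_vg$$
is not divisible by any $\Ha_t$. For $t\in\Sigma_v$ this follows from $k_t\ge1$. Suppose that it vanishes on $Z_t$ with $t\notin\Sigma_v$. For $s\in\Sigma_v$, let $\Ha_s^{i_s}$ be the largest power dividing $g|_{Z_t}$. Recall that $\Phi_v$ is pull-back by a finite surjective morphism, with $\Phi_v\Ha_t=\Ha_t$ and $\Phi_v\Ha_{s+1}=\Ha_s^p$. Comparing the two terms gives $k_s+i_s=pi_{s+1}$. So dividing $g|_{Z_t}$ by $\prod\Ha_s^{i_s}$ leaves a section of weight zero on $\Sigma_v$. Dividing and restricting repeatedly, we obtain a non-zero section $g'$ on $Z_T$, where $T=\Sigma-\Sigma_v$, with weight zero on $\Sigma_v$ and the Hecke eigenvalues of $\rho$.

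The line bundle in question is torsion \cite[\S2]{DK2}, so its sections on any connected component of $Z_T$ form a space of dimension at most one. By \cite[Thm.~5.2]{TX} (see also \cite{DK2}), $Z_T$ is Hecke-equivariantly the special fibre of a quaternionic Shimura variety of positive dimension. By strong approximation, $\mathrm{SL}_2(F_w)$ acts trivially on the set of components of the tower, for $w\nmid\mathfrak np$. Being perfect, it fixes $g'$. It follows that the eigenvalues of $\rho(\Frob_w)$ have ratio $\Nm(w)$ for almost all $w$. The projective image of $G_{F(\zeta_p)}$ is then a $p$-group, which contradicts the irreducibility of $\rho$.
\end{proof}

\subsection{Poles of Euler factors}
For $l=0$ let
$$P_v(X)=\det\bigl(1-X\,\Frob_v\mid\sigma_v^{I_{F_v}}\bigr),$$
a polynomial of degree $\iota_v=\iota(\sigma_v,l_v)$.

\begin{proposition}\label{prop:poles}
If $\rho$ is geometrically modular of weight $(k,l)$, then we have $\Phi^{\iota_v}k_v\geH\nu(\ff_l)_v$ for all $v|p$.
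\end{proposition}
\begin{proof}
Take $l=0$ and $Q\ne0$ in $V$. We first show that $A=Q\prod P_v(X_v)$ is a polynomial. The $T_v^iQ$ span a finite-dimensional space; let $W$ be the summand on which $T_v$ is invertible. It suffices to show that the characteristic polynomial of $\Frob_v$ on $\sigma_v^{I_{F_v}}$ annihilates $T_v|_W$. If $T_v|_W$ is scalar, this is \cite[Thm.~10.7.1]{DS1}.

The proof of that theorem embeds $W$, compatibly with $T_v$, in the reduction of a lattice of forms of parallel weight greater than $2$ and level $U_1(p)$ at $p$. Localise the lattice at $\rho$ and take the summand where $T_v$ is invertible. Let $\TT$ be the algebra generated on it by the Hecke operators away from $\mathfrak np$. Then $\TT[T_v]$ is reduced and $\cO$-flat, and $\rho$ lifts to $r:G_F\to\GL_2(\TT)$. At each point of characteristic zero, $r|_{G_{F_v}}$ has an unramified line on which $\Frob_v$ acts by $T_v$. So for a lift $\phi$ of $\Frob_v$ and any $g\in I_{F_v}$ we have
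$$\det(r(\phi)-T_v)=0,\qquad(r(\phi)-T_v)(r(g)-\det r(g))=0.$$
Now $\TT$ acts on $W$ by scalars. If $T_v$ does not, the second identity gives $\sigma_v(g)=\det\sigma_v(g)$, so $\sigma_v$ is unramified. The first identity is then the required one.

By Lemma~\ref{lem:frob}, $\nu(A)_v=\Phi^{\iota_v}\nu(Q)_v$. For each $v'\neq v$ in turn, divide $A$ by the largest possible power of $X_{v'}$ and set $X_{v'}=0$. This does not increase $\nu(A)_v$, and leaves a non-zero polynomial in $X_v$, say of degree $i$. Its minimal weight at $v$ is $\Phi^i\nu(1)_v\geH\nu(1)_v$.
\end{proof}

\subsection{The Artin Euler factor}
\begin{proposition}\label{prop:artin}
If {\rm(TW)} holds, then $\prod_vP_v(X_v)^{-1}\in V$. Hence for every $l$ there is an eigenform $\bg_l$ with $\Phi^{\iota_v}\nu(\bg_l)_v=\nu(\ff_l)_v$ for all $v|p$.
\end{proposition}
\begin{proof}
The second assertion follows from the first and Lemma~\ref{lem:frob}. Let $S$ be the set of $v$ with $\iota_v>0$, and $S_2$ the subset where $P_v$ has a double root. Choose an inverse root $\alpha_v$ of $P_v$ for each $v\in S$. Using partial fractions and the operators $T_v$, it suffices to show that $V$ contains
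\begin{equation}\label{eqn:euler}
\prod_{v\in S_2}\frac{X_v}{(1-\alpha_vX_v)^2}\prod_{v\in S-S_2}\frac1{1-\alpha_vX_v}.
\end{equation}
We use cusp forms of parallel weight $2$ and level $U_1(\mathfrak np^r)$ whose central character is tame at $p$. If such a form has integral $q$-expansion, its reduction is the $q$-expansion of a mod $p$ form of level $U_1(\mathfrak n)$ and some weight $(k,0)$. Indeed it defines a function on the Igusa tower on which $O_{F,p}^\times$ acts by a character; see \cite[\S\S1.9--1.10]{Ka}.

Let $\psi$ be the lift of $\det\rho$ for which $\psi\chi_\cyc$ has finite order prime to $p$. For $v\in S$, let $\chi_v$ be the unramified character sending $\Frob_v$ to $[\alpha_v]$. Then $\sigma_v$ lifts to an extension of $\psi\chi_v^{-1}$ by $\chi_v$: either the relevant $H^2$ vanishes, or the ratio of the characters is $\chi_\cyc$ and Kummer theory applies. We can take the lift to be potentially Barsotti--Tate unless $\sigma_v$ is tr\`es ramifi\'ee, when it is semistable. By \cite[Th.~3.2.2]{BD}, there is a newform $\Pi$ of parallel weight $2$ whose Galois representation lifts $\rho$, has determinant $\psi$, and at each $v\in S$ has the inertial type of our lift and an unramified subcharacter congruent to $\chi_v$. Removing the Euler factors of $\Pi$ at the primes outside $S$ dividing $p$ or the level proves the claim if $S_2$ is empty.

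In general, assume that $\varpi^{\#S_2+1}\mid p$. For $v\in S_2$ put $\alpha_v^\pm=[\alpha_v](1+\varpi)^{\pm1}$. Lift $\sigma_v$ to the unramified representation over $\cO/p$ with
$$\Frob_v\mapsto\begin{pmatrix}\alpha_v^+&c\\0&\alpha_v^-\end{pmatrix},\qquad c\in\{0,1\}.$$
It has determinant $\psi\bmod p$, and a stable line for each eigenvalue $\alpha_v^\pm$. Since $H^2(G_{F_v},E)=0$, it has two ordinary lifts $\sigma_v^\pm$ to $\cO$ with determinant $\psi$, whose unramified subcharacters send $\Frob_v$ to $\alpha_v^\pm$. The ordinary lifts of this shape form an irreducible family, since lifts equipped with a line form a formally smooth scheme with connected closed fibre \cite[\S3.2]{KW}. So $\sigma_v^\pm$ lie on the unique component through $\rho_\Pi|_{G_{F_v}}$ of the potentially Barsotti--Tate lifting ring.

Now apply Taylor--Wiles--Kisin patching to forms of parallel weight $2$ with determinant $\psi$ and the types of $\Pi$ at $p$ (\cite[\S3.4]{Ki}, \cite[\S6.2]{EGS}). It provides:
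\begin{itemize}
\item an $\cO$-flat power series ring $R_\infty$ over the completed tensor product of the local lifting rings;
\item surjections $R_\infty\to\TT_n[[\underline y]]$, where $\TT_n$ is the reduced Hecke algebra at the $n$th auxiliary level and $\underline y$ are framing variables;
\item a finite $R_\infty$-module $M_\infty$ whose support is a union of irreducible components and contains the point of $\Pi$, and each finite quotient of which is killed by $\ker(R_\infty\to\TT_n[[\underline y]])$ for large $n$.
\end{itemize}
Replacing the coordinates of the point of $\Pi$ at $S_2$ by the $\sigma_v^\pm$ gives $\cO$-points $x_\epsilon$ of the support, indexed by $\epsilon\in\{\pm\}^{S_2}$. They are all congruent modulo $p$.

For $v\in S$, let $t_v\in R_\infty[1/p]$ be the trace of the linearised Frobenius on $D_{\mathrm{crys}}$. It has integral values, so $R'=R_\infty[t_v:v\in S]$ is finite over $R_\infty$. By local-global compatibility we get surjections $R'\to\TT'_n[[\underline y]]$, where $\TT_n'$ is obtained from $\TT_n$ by adjoining the $v$th Fourier coefficients of the newforms, $v\in S$. The ring
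$$C=\bigotimes_{v\in S_2}\cO[U_v]/\bigl((U_v-\alpha_v^+)(U_v-\alpha_v^-)\bigr)\subset\prod_\epsilon\cO$$
satisfies $p\prod_\epsilon\cO\subset\varpi C$. Evaluation at the $x_\epsilon$ therefore defines a homomorphism $\chi:R'\to C/\varpi$. It maps $R_\infty$ to $E$, and sends $t_v$ to $U_v$ for $v\in S_2$ and to $\alpha_v$ for the other $v\in S$.

We claim that $\chi$ factors through $\TT_n'[[\underline y]]$ for some $n$. Otherwise choose $r_n$ in the $n$th kernel with $\chi(r_n)\ne0$, and let $r$ be a limit point, so that $\chi(r)\neq0$. If $p^iR'\subset R_\infty$, then $p^ir$ kills $M_\infty$. So $r$ vanishes at every $x_\epsilon$, a contradiction.

Compose $\TT'_n\to C/\varpi$ with the linear form which extracts the coefficient of $\prod_{v\in S_2}(U_v-\alpha_v)$, and lift the result to an $\cO$-linear form $\TT'_n\to\cO$. Apply it to the $\TT_n'$-valued $q$-expansion of the newforms, with Euler factors removed as before. The result is an integral linear combination of forms of weight $2$, whose reduction is an eigenform with Euler factor (\ref{eqn:euler}).
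\end{proof}

\section{The minimal weight}\label{sec:proof}

We now compare $\nu(\ff_l)$ with $k^\nil$. Fix $v|p$, and put $\sigma=\sigma_v$ and $f=\#\Sigma_v$. Until \S\ref{subsec:end} we record only the $\Sigma_v$-components of weights.

\subsection{The upper bound}
Assume (TW). By \cite{GLS,GKi} (see \cite[\S7.5]{DS1}), if all $\sigma_{v'}$ have crystalline lifts of a weight $(k,l)$ with $2\le k\le p+1$, then $\rho$ is algebraically modular of that weight. By \cite[Thm.~3]{DS2} it is then geometrically modular of that weight. Every $\sigma_{v'}$ has a lift of some such weight.

\begin{lemma}\label{lem:shift}
If $k\in\Xi_{\min}^+$, $k\le p+1$ and $k\geH k(\sigma,l)$, then $\nu(\bg_l)\leH k$.
\end{lemma}
\begin{proof}
We use induction on the number of $\tau$ with $k_\tau=1$. If there are none, the lemma follows from Corollary~\ref{cor:bounded}, the results just quoted, and Propositions~\ref{prop:poles} and~\ref{prop:artin}.

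If $k=1$, then $\iota_v=2$. Since $\ff_l$ is obtained from $\bg_l$ by applying $\prod\Theta_\tau^{p-1}$, we have $\Phi^2\nu(\bg_l)\leH\nu(\bg_l)+p^2-1$. Summing the components gives $\nu(\bg_l)=1$.

In the remaining cases we may assume $l=0$. Let $N$ be a system of type $(k-1,0)$. For $s\in\Sigma_v$, the operator $\Theta_s$ removes the Euler factor at $v$, so $\nu(\Theta_s\bg_l)=\nu(\ff_{l-e_s})$ by Lemma~\ref{lem:frob}.

\medskip\noindent\emph{Case 1: $k_\tau\ge3$ for some $\tau$.}
Let $S$ be the smallest set containing $t+1$ whenever $k_t=1$, and whenever $k_t=2$ and $t\in S$. Then $k'=k+\sum_{t\in S}h_t$ satisfies $2\le k'\le p+1$, so we may view $\bg_l$ in weight $k'$. We must show that it is divisible by $\Ha_t$ for $t\in S$.

Let $s$ be the first index after $\tau$ with $k_s=1$. Then $s\notin S$, $k'_s=p+1$, and $d=k_{s-1}-1$ lies between $1$ and $p-1$. As $\Sen_{N_s}=0$, the ray of $N$ at $s-1$ is open, with end $\varphi^*L$, say. Replace $N_s$ by $uL$. The new system has type $(0,-1)$ at $s$ and $(p,d)$ at $s-1$. Relative to $l''=l-e_s+de_{s-1}$ it has type $(k''-1,0)$, where $k''_s=2$, $k''_{s-1}=p+1-d$, and $k''=k$ elsewhere. By induction $\nu(\bg_{l''})\leH k''$. Applying $\Theta_{s-1}^d$ and Lemma~\ref{lem:bol} gives
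$$\nu(\ff_{l-e_s})\leH k''+2de_{s-1}=k+\theta_s.$$
So $\Theta_s\bg_l$, which has weight $k'+\theta_s$, is divisible by $\Ha_t$ for all $t\in S$. By Lemma~\ref{lem:cross}, so is $\bg_l$.

\medskip\noindent\emph{Case 2: the components of $k$ are $1$ and $2$, and both occur.}
By the regular case we may view $\bg_l$ in weight $k'=k+p-1$. So $\nu=\nu(\bg_l)$ equals $k+\sum\delta_\tau h_\tau$ with all $\delta_\tau\le1$.

Suppose that $(k_{t-1},k_t)=(1,2)$. Replace $N_t$ by the preimage of the image of $\Sen_{N_t}$. Relative to $l-e_t$, this gives a nilpotent admissible system of weight $k+\theta_t\le p+1$. So $\iota(\sigma,l-e_t)=0$ by Proposition~\ref{prop:iota}, and induction gives $\nu(\ff_{l-e_t})=\nu(\bg_{l-e_t})\leH k+\theta_t$. Thus $\Ha_t\mid\Theta_t\bg_l$. Since $k'_t=p+1$, (\ref{eqn:theta}) shows that $\delta_t\le0$.

If some $\delta_\tau=1$, we can therefore choose $\tau$ with $\delta_\tau=1$ and $\delta_{\tau+1}\le0$. Then $\nu_\tau\ge1$ forces $k_\tau=2$ and $\nu_\tau=1$. Next $k_{\tau-1}-\delta_{\tau-1}+p=\nu_{\tau-1}\le p\nu_\tau$ forces $k_{\tau-1}=1$. We have just shown that such a $\tau$ has $\delta_\tau\le0$, a contradiction.
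\end{proof}

\begin{theorem}\label{thm:upper}
If {\rm(TW)} holds, then $\nu(\ff_l)\leH k^\nil(\sigma,l)$ for all $l$.
\end{theorem}
\begin{proof}
Let $(a,b)$ be the type of $M^\nil(l)$, and put $d=a-b$. Relative to $l+b$ this system has type $(d,0)$. We have $d\le p$, and $d_{\tau-1}<p$ whenever $d_\tau=0$. By Lemma~\ref{lem:shift} we may view $\bg_{l+b}$ in weight $1+d$.

If $b=0$, then $k^\nil=1+d\le p+1$, so $\iota_v=0$ and we are done. Otherwise $\prod\Theta_\tau^{b_\tau}\bg_{l+b}$ has trivial Euler factor at $v$, and its weight is
$$1+a+b+\sum b_\tau h_\tau=k^\nil+\sum(b_\tau-m_\tau)h_\tau.$$
Here $b_\tau-m_\tau$ is $0$ if $a_\tau<p$, and $p-d_\tau$ otherwise. By Lemma~\ref{lem:bol}, the form is divisible by $\Ha_\tau^{b_\tau-m_\tau}$ for every $\tau$.
\end{proof}

\subsection{The lower bound}
\begin{theorem}\label{thm:lower}
Suppose that $p\ge7$, or that $p=5$ and {\rm(TW)} holds. Then $\nu(\ff_l)\geH k^\nil(\sigma,l)$ for all $l$.
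\end{theorem}
\begin{proof}
Write $\nu=\nu(\ff_l)=k^\nil-\sum\delta_\tau h_\tau$. Since $\sigma$ has a crystalline lift of weight $(k^\nil,l)$, comparing determinants shows that the $\delta_\tau$ are integers. Call $l$ \emph{bad} if some $\delta_\tau\ge1$, and suppose that a bad $l$ exists.

\medskip\noindent\emph{Step 1: climbing the $\Theta$-cycle.}
We show that $l$ can be chosen so that
\begin{equation}\label{eqn:top}
k^\nil\ge p,\quad\text{and for some $\tau$,}\quad\delta_\tau\ge1\ \text{ and }\ k^\nil_{\tau-1}\ge2p.
\end{equation}
If $l$ is bad and $p\nmid k^\nil_s$, then $l-e_s$ is bad. Indeed $k^\nil$ increases by exactly $\theta_s$, by Proposition~\ref{prop:min}(4), while $\nu$ increases by at most $\theta_s$. As $k^\nil$ is bounded, we reach a bad $l$ for which $p$ divides every component of $k^\nil$.

Choose $\tau$ with $\delta_\tau$ maximal. If $k^\nil_{\tau-1}=p$, then $1\le\nu_{\tau-1}=p+\delta_{\tau-1}-p\delta_\tau$ gives $\delta_{\tau-1}=\delta_\tau=1$, and we repeat the argument with $\tau-1$. So either (\ref{eqn:top}) holds, or $k^\nil=p$ and $\nu=1$.

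Suppose the latter. If $f=1$, then (\ref{eqn:theta}) shows that $\Theta_\tau^{p-1}\ff_l$ has minimal weight $p^2$. This is absurd, since it has the same $q$-expansion as $\ff_l$. So $f\ge2$. Take $l=0$. The system $M=M^\nil(0)$ has type $(p-1,0)$. By nilpotence there is a $t$ such that $\varphi:M_t/u\to M_{t-1}/u$ kills the image of $M_{t+1}$. Replace $M_t$ by the Wach lattice $M_t'=M_t+u^{-1}\varphi^*M_{t+1}$. Then $\varphi^*M_t'$ is the end of the ray of $M$ at $t-1$.

Relative to $l'=l-e_{t-1}$, the new system has type $(1,0)$ at $t-1$, $(p-1,1)$ at $t$, and $(p-1,0)$ elsewhere. It is saturated and nilpotent, so $k^\nil(\sigma,l')=p+2e_{t-1}$. On the other hand $\nu(\ff_{l'})\leH1+\theta_{t-1}$, and the components of this weight have sum $f+p+1<pf+2$. So $l'$ is bad. Climbing from $l'$ cannot end at $k^\nil=p$, so it ends at (\ref{eqn:top}).

\medskip\noindent\emph{Step 2: a liftable weight.}
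We shall find a liftable $k\geH\nu$ with $n_\tau(k)<n_\tau(k^\nil)$. At the other primes $v'$, adding a large multiple of $\sum_{s\in\Sigma_{v'}}h_s$ makes any weight liftable. So this contradicts Proposition~\ref{prop:char0}.

For a weight $k$ with all $\deg_sk\ge0$, put $B=\{s\mid\deg_sk\le2p-2\}$ and $y=k-\sum_{s\in B}h_s$. If $s\pm1\notin B$, then $\deg_sy>2p-2$, since $\deg_sy$ is $\deg_sk+2p$ for $s\in B$ and $\deg_sk$ otherwise. It therefore suffices to arrange that
\begin{equation}\label{eqn:nbr}
\deg_{s-1}y>2p-2\quad\text{and}\quad\deg_{s+1}y>2p-2\qquad\text{for all }s\in B.
\end{equation}

Suppose that $p\ge7$, and put $c=p/(p-1)$. By \cite[Prop.~7.5.4]{DS1}, $\rho$ is modular of some Serre weight. By \cite[Thm.~3]{DS2}, it thus arises from an eigenform with weight between $2$ and $p+1$. Applying operators $T_{v'}$, we may assume that the Euler factor has non-zero constant term. We can then obtain $\ff_l$ by applying each $\Theta_s$ at most $p-1$ times. Hence $n_s(\nu)\le n_s(p^2+p)=(p+1)c$ for all $s$.

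Let $k\geH\nu$ be least such that $n_s(k)\ge c$ for all $s$. Then $n_s(k)\le(p+1)c$. By (\ref{eqn:top}) we have $n_\tau(k^\nil)>c+1$, so $n_\tau(k)<n_\tau(k^\nil)$. If $n_s(k)<c+1$, then
$$\deg_sk>(p^2+1)c-2p(c+1)=p(p-3)>2p-2.$$
Otherwise $n_s(k)=n_s(\nu)$, and $\deg_sk\ge\deg_s\nu\ge0$. So $k$ is as above, and the numbers $n_s=n_s(y)$ all lie between $c$ and $(p+1)c$. For $s\in B$ we have $\deg_sy\le4p-2$, and
\begin{align*}
\tfrac p2\deg_sy+\deg_{s-1}y&=\tfrac{p^3}2n_{s+1}-\tfrac{3p}2n_{s-1}+n_{s-2}\ \ge\ \tfrac c2(p^3-3p^2-3p+2),\\
\tfrac2p\deg_sy+\deg_{s+1}y&=p^2n_{s+2}-3n_s+\tfrac2pn_{s-1}\ \ge\ c(p^2-3p-3).
\end{align*}
The first line gives $\deg_{s-1}y>2p-2$, because $p^4-7p^3-p^2+8p-4>0$ for $p\ge7$. The second gives $\deg_{s+1}y>p^2-3p-11>2p-2$. This proves (\ref{eqn:nbr}).

Suppose finally that $p=5$. By Theorem~\ref{thm:upper}, $\nu\leH k^\nil-h_\tau$. Start with $k=k^\nil-h_\tau$, whose components lie between $5$ and $31$. As long as $\deg_sk<0$ for some $s$, replace $k$ by $k-h_s$. This preserves the bounds on the components, and it preserves $k\geH\nu$ because $\deg_s\nu\ge0$. We thus reach a $k$ with all $\deg_sk\ge0$. For $s\in B$ we then have $k_s\le7$ and $k_{s-1}\ge17$. So $\deg_{s-1}y\ge\deg_{s-1}k-26\ge28$. If $s+2\in B$, the same bound applies to $\deg_{s+1}y$. Otherwise $\deg_{s+1}y\ge\deg_{s+1}k-1\ge17$. This again proves (\ref{eqn:nbr}).
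\end{proof}

\subsection{Proof of Theorem~\ref{ithm:global}}\label{subsec:end}
Suppose that $\rho$ is geometrically modular of weight $(k,l)$. Proposition~\ref{prop:poles}, Theorem~\ref{thm:lower} and Proposition~\ref{prop:iota} give
$$\Phi^{\iota_v}k_v\geH\nu(\ff_l)_v\geH k^\nil(\sigma_v,l_v)=\Phi^{\iota_v}k(\sigma_v,l_v)$$
for every $v|p$. Hence $n_\tau(k_v)\ge n_\tau(k(\sigma_v,l_v))$ for all $\tau\in\Sigma_v$. The differences are integers, by comparison of determinants. This proves (1).

Now assume (TW). Proposition~\ref{prop:artin}, Theorem~\ref{thm:upper} and Proposition~\ref{prop:iota} show in the same way that $\nu(\bg_l)\leH k(\rho,l)$. Multiplying the minimal form of $\bg_l$ by partial Hasse invariants gives an eigenform of weight $(k,l)$ for every $k\geH k(\rho,l)$. This proves (2). \qed

\end{document}
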